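\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qi}{\mathsf{Q}^{-1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\slo}{\mathsf{l}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\var}{Var}
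\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Exact Second- and Third-Order Asymptotics\\ for the Arbitrarily-Varying Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of the largest deterministic code for a discrete memoryless arbitrarily-varying channel (AVC) with input and state constraints is determined up to a constant factor. Suppose that the saddle point of the mutual information is unique and strictly complementary, and that its input distribution cannot be symmetrized within the state budget. Then, for $\eps\ne1/2$,
$\log M^\star(n,\eps)=nC-\sqrt{nV}\,\Qi(\eps)+\kappa\log n+O(1)$
with an explicit $\kappa\in\{-\frac12,0,\frac12,1\}$. Earlier bounds were $(2|\cX|+2|\cS|-3)\log n$ apart. The condition on the saddle point holds, with $\kappa=\frac12$, for almost every channel of positive random code capacity. When nothing is assumed about the saddle points, the second-order term is shown to be given by the limiting value of a game between input and state distributions, for all but countably many $\eps$. Examples show that this term need not be Gaussian, and that a unique saddle point alone does not make the remainder logarithmic.
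\end{abstract}

\section{Introduction}

In the arbitrarily-varying channel (AVC), a jammer who knows the code, but not the message, chooses the channel state at every time step. Csisz\'ar and Narayan found its capacity under input and state constraints, both with shared randomness \cite{CNa} and without it \cite{CN}. Kosut and Kliewer began the study of its dispersion \cite{KK17,KK}. For deterministic codes they gave a normal approximation in \cite{KK}, with a remainder between $\pm(|\cX|+|\cS|-\frac32)\log n+O(1)$. They required (i) that an optimal input of the random code problem be non-symmetrizable, and (ii) that the optimal input or the optimal state distribution be unique. Without (ii), their two bounds have different dispersions $V_+$ and $V_-$. The same gap appears in the joint source-channel results of Vora and Kulkarni \cite{VK}. Much more is known about the $\log n$ term when there is no jammer. Its coefficient is $\frac12$ for most channels \cite{Pthesis,TT} and $0$ for symmetric singular ones \cite{AW}. Cost constraints and constant-composition codes are treated in \cite{Moulin,KV,SMG15}.

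This paper has two main results. The first, Thm.~\ref{thm:third}, gives the exact $\log n$ term of the AVC, with a bounded remainder, under (i) and a regularity condition that almost every channel satisfies. The coefficient comes from a dimension count, and it can equal $1$, which is more than a memoryless channel allows for $\eps<1/2$. The converse also holds with shared randomness, so shared randomness is worth only $O(1)$ bits on these channels. The second result, Thm.~\ref{thm:second}, removes (ii). It determines the second-order term of every AVC with shared randomness, and of deterministic codes under a non-symmetrizability condition. In particular it covers every AVC of positive capacity that has no state constraint. It shows that $V_+$ is the dispersion in the limit $\eps\to0$. At fixed $\eps$, however, the normal approximation can fail, even in some cases covered by the statements of \cite{KK} (see Remark~\ref{rem:KK}). We do not treat channels whose deterministic capacity is below the random code capacity.

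\section{Preliminaries}

\subsection{Notation}

All alphabets are finite and logarithms are natural. Sequences of length $n$ are written in bold, and $\hat P_{\bx}$ is the type of $\bx$. Functions of letters extend to sequences by summation, as in $\phi(\bx,\by)=\sum_i\phi(x_i,y_i)$. Costs extend linearly to signed measures, as in $g(P)=\sum_xP(x)g(x)$. We write $G$ for a standard Gaussian variable, $\Phi$ for its CDF, and $\mathsf Q=1-\Phi$. The letters $c$ and $K$ denote positive constants that may change from line to line. They do not depend on $n$ or on any sequence, and $n$ is always taken to be large.

Fix a channel $W(y|x,s)$. For signed measures $P$ on $\cX$ and $Q$ on $\cS$, let
\[
\bbE_{P,Q}\,\phi=\sum_{x,s,y}P(x)Q(s)W(y|x,s)\phi(x,y).
\]
A letter in place of $P$ or $Q$ stands for a point mass. For distributions $P,Q$, let $(X,S,Y)\sim P\times Q\times W$ and define
\begin{align}
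v_\phi(P,Q)&=\min_{f_1,f_2}\bbE\big(\phi(X,Y)-f_1(X)-f_2(S)\big)^2\label{eq:vmin}\\
&=\bbE_{P,Q}\phi^2-\sum_xP(x)(\bbE_{x,Q}\phi)^2-\var_{S\sim Q}(\bbE_{P,S}\phi).\label{eq:vpoly}
\end{align}
The minimum is attained by the residual $\tilde\phi=\phi-\bbE[\phi|X]-\bbE[\phi|S]+\bbE\phi$. With $W_Q(y|x)=\sum_sQ(s)W(y|x,s)$, put
\[
\imath_{P,Q}(x;y)=\log\frac{W_Q(y|x)}{(PW_Q)(y)},\qquad I(P,Q)=\bbE_{P,Q}\,\imath_{P,Q},\qquad V(P,Q)=v_{\imath_{P,Q}}(P,Q).
\]
This $V$ is the variance used in \cite{KK}. The third absolute moment of $\imath_{P,Q}$ is bounded uniformly in $(P,Q)$ \cite[Lemma 46]{PPV}. By uniform integrability, $V$ is continuous.

\subsection{Problem Description}

Codewords must satisfy $g(\bx)\le n\Gamma$ and state sequences must satisfy $\ell(\bs)\le n\Lambda$. We call such sequences, and their types, \emph{feasible}. Let $\cP_X=\{P:g(P)\le\Gamma\}$ and $\cP_S=\{Q:\ell(Q)\le\Lambda\}$. We assume $\Gamma>\min g$ and $\Lambda>\min\ell$. In case of equality one can delete the costlier letters and drop the constraint.

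The error probability of a code is averaged over the messages and maximized over feasible $\bs$. Let $M^\star(n,\eps)$ be the largest size of a deterministic code with error at most $\eps$. Let $M^\star_r(n,\eps)$ be the same quantity when encoder and decoder share randomness unknown to the jammer. The random code capacity is \cite{CNa}
\begin{equation}\label{eq:C}
C=\max_{P\in\cP_X}\min_{Q\in\cP_S}I(P,Q).
\end{equation}
The saddle points of this concave-convex game form a convex set $\Pi_X\times\Pi_S$. A \emph{best response} to $Q$ is a maximizer of $I(\cdot,Q)$ on $\cP_X$, and a best response to $P$ is a minimizer of $I(P,\cdot)$ on $\cP_S$. A best response to a member of $\Pi_S$ need not belong to $\Pi_X$.

Call a pair $(P,P')$ \emph{symmetrizable} if there are channels $U,U'$ from $\cX$ to $\cS$ such that $P'U,PU'\in\cP_S$ and
\begin{equation}\label{eq:sym}
\sum_sU(s|x')W(y|x,s)=\sum_sU'(s|x)W(y|x',s)
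\end{equation}
whenever $P(x)P'(x')>0$. Call $P$ symmetrizable if $(P,P)$ is. Averaging $U$ and $U'$ shows that this is the condition $\Lambda_0(P)\le\Lambda$ of \cite{KK}. The channel $W$ is called symmetrizable if \eqref{eq:sym} holds for all $x,x',y$ with some $U=U'$, regardless of cost.

\section{Finite Blocklength Bounds}

This section collects known bounds in the forms that we need. The first is \cite[Thm.~1]{KK}, with its constants rounded up.

\begin{theorem}[Kosut and Kliewer]\label{thm:KK}
Let $\bX,\bar\bX$ be independent with a common law $\pi$ on feasible inputs, and let $\bY$ be the output for input $\bX$ and state $\bs$. Let $\cA$ be a set of input-output pairs. Let $Z$ be a $\{0,1\}$-valued test with $Z(\bx,\bar\bx,\by)Z(\bar\bx,\bx,\by)=0$ for all $\by$ and all $\bx,\bar\bx$ in the support of $\pi$. There is a deterministic code of size $M$ whose error is at most
\begin{multline}\label{eq:KK}
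\max_{\bs}\Big\{\bbP((\bX,\bY)\notin\cA)+3M\,\bbP\big(Z(\bX,\bar\bX,\bY)=0,(\bX,\bY)\in\cA\big)\\
+3\log(3|\cS|^n)\max_{\bar\bx:\pi(\bar\bx)>0}\bbP\big(Z(\bX,\bar\bx,\bY)=0,(\bX,\bY)\in\cA\big)\Big\}+\sqrt{\frac{2\log(3|\cS|^n)}{M}}.
\end{multline}
\end{theorem}

Our tests use a version of the consistency check of \cite{CN}; see also \cite[Lemma 6]{KK}. Given $\by$ and $\eta>0$, write $\bx\succ\bar\bx$ if some feasible $\bs$ satisfies
\[
\big\|\hat P_{\bx\bar\bx\bs\by}-\hat P_{\bx}\times\hat P_{\bar\bx\bs}\times W\big\|_1\le\eta,
\]
where $W$ acts on the letters of $\bx$ and $\bs$.

\begin{lemma}\label{lem:succ}
Let $\cK\subseteq\cP_X$ be compact, with no symmetrizable pair in $\cK\times\cK$. The following hold for every sufficiently small $\eta$. If the types of $\bx$ and $\bar\bx$ are within $\eta$ of $\cK$, then $\bx\succ\bar\bx$ and $\bar\bx\succ\bx$ cannot both hold. If $\pi$ is permutation invariant, then $\bbP(\bX\not\succ\bar\bx)\le e^{-cn}$ for all $\bar\bx$ and all feasible $\bs$.
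\end{lemma}
\begin{IEEEproof}
If the first claim failed for a sequence $\eta\to0$, a limit of the joint types would give \eqref{eq:sym} for a pair in $\cK\times\cK$. For the second, condition on the type $P$ of $\bX$ and use the true $\bs$. The conditional law of $\bX$ is at most $(n+1)^{|\cX|}P^n$, and under $P^n$ Hoeffding's inequality applies to each entry of the joint type.
\end{IEEEproof}

As in \cite{SMGmac,KK}, normal approximations come from a combinatorial central limit theorem.

\begin{lemma}\label{lem:clt}
Let $\bX,\bS$ be independent and uniform on the type classes of $P,Q$. (Either one may instead be held fixed.) Put $J=\phi(\bX,\bY)-n\bbE_{P,Q}\phi$ and $v=v_\phi(P,Q)$. Then $\bbE J=0$ and $\var J\le2nv$. If $v>0$, then
\[
\sup_t\big|\bbP(J\le t)-\bbP(\sqrt{nv}\,G\le t)\big|\le\frac{K\,\bbE_{P,Q}|\phi|^3}{v^{3/2}\sqrt n}.
\]
The L\'evy distance between $J/\sqrt n$ and $\sqrt v\,G$ tends to zero uniformly over all $v\ge0$, provided $\bbE_{P,Q}|\phi|^3$ stays bounded.
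\end{lemma}
\begin{IEEEproof}
Fix $\bx,\bs$ of the given types, and let $A_{ij}=\tilde\phi(x_i,s_j,Y_{ij})$ with independent $Y_{ij}\sim W(\cdot|x_i,s_j)$. Then $J$ has the law of $\sum_iA_{i\varpi(i)}$ for a uniform permutation $\varpi$, and the rows and columns of $(\bbE A_{ij})$ sum to zero. For such an array, \cite[Thm.~1.1]{CF} states that $\var J=\frac1n\sum\var A_{ij}+\frac1{n-1}\sum(\bbE A_{ij})^2$, and that $J/\sqrt{\var J}$ is within Kolmogorov distance $451\sum\bbE|A_{ij}|^3/(n(\var J)^{3/2})$ of $G$. Here $nv\le\var J\le n^2v/(n-1)$, which gives the stated bounds. For the last claim, use Chebyshev's inequality when $v$ is small.
\end{IEEEproof}

The next lemma extends the arguments of \cite[Thms.~3 and 4]{KK} to mixtures of types. It loses $O(\log n)$ and is needed only in Section~\ref{sec:second}. For a distribution $\mu$ on feasible input types, let
\[
e_n(\mu,\gamma)=\max_Q\sum_P\mu(P)\,\bbP\big(\imath_{P,Q}(\bX;\bY)\le\gamma\big),
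\]
where $Q$ runs over feasible state types and $(\bX,\bY)$ is as in Lemma~\ref{lem:clt}.

\begin{lemma}\label{lem:crude}
Every code of size $M$, with or without shared randomness, has error at least $\min_\mu e_n(\mu,\log M-K\log n)-1/n$. For every $\mu$, some code with shared randomness has error at most $e_n(\mu,\log M+K\log n)+1/n$. The code can be taken deterministic if $M\ge n^4$ and $\mu$ is supported within $\eta$ of a set $\cK$ as in Lemma~\ref{lem:succ}.
\end{lemma}
\begin{IEEEproof}
Let $\mu$ be the law of the type of the transmitted codeword, and let $\bS$ be uniform on the type class of $Q$. If $\bx$ has type $P$ and $\imath_{P,Q}(\bx;\by)\le\gamma$, the probability of $\by$ given $\bx$ is at most $(n+1)^{|\cS|}e^\gamma\sum_{P'}(P'W_Q)^n(\by)$, where the sum is over types. Decoding sets are disjoint, so these pairs contribute at most $(n+1)^{|\cX|+|\cS|}e^\gamma/M$ to the probability of success. This gives the converse.

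For achievability, let $\cA$ be the set of pairs whose empirical mutual information exceeds $\gamma/n$. If $\bx$ has type $P$, the empirical mutual information is at least $\imath_{P,Q}(\bx;\by)/n$. So with $\pi$ the $\mu$-mixture of uniform laws on type classes, $\bbP((\bX,\bY)\notin\cA)\le e_n(\mu,\gamma)$. By type counting, $\bbP((\bar\bX,\by)\in\cA)\le n^Ke^{-\gamma}$. Random coding gives the second claim. For the third, apply Thm.~\ref{thm:KK} and Lemma~\ref{lem:succ}, with $Z=1$ when $(\bx,\by)\in\cA$ and either $(\bar\bx,\by)\notin\cA$ or $\bx\succ\bar\bx$.
\end{IEEEproof}

\section{The Third-Order Term}

Let $(P^\star,Q^\star)$ be a saddle point, with supports $\cX_\star$ and $\cS_\star$. Set $a=1$ if $g(P^\star)=\Gamma$ and $g$ is not constant on $\cX_\star$, and $a=0$ otherwise. Define $b$ in the same way from $\ell,\Lambda,Q^\star$. Let
\[
d_X(P)=P(\cX\setminus\cX_\star)+a(\Gamma-g(P)),\qquad d_S(Q)=Q(\cS\setminus\cS_\star)+b(\Lambda-\ell(Q)).
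\]
We call the AVC \emph{regular} if it has only one saddle point and, for some $c_0>0$ and all $P\in\cP_X$, $Q\in\cP_S$,
\begin{equation}\label{eq:reg}
I(P,Q^\star)\le C-c_0d_X(P),\qquad I(P^\star,Q)\ge C+c_0d_S(Q).
\end{equation}
Condition \eqref{eq:reg} is strict complementarity. Each player loses to first order by using a new letter, or by leaving part of an active budget unspent.

Let $(X,S,Y)\sim P^\star\times Q^\star\times W$, $\imath=\imath_{P^\star,Q^\star}$ and $V=V(P^\star,Q^\star)$. Consider the space of random variables
\[
\cL=\operatorname{span}\big\{\imath(X;Y)-C,\ a(g(X)-\Gamma),\ b(\ell(S)-\Lambda)\big\}.
\]
Let $\cL_X$, $\cL_Y$ and $\cL_{XY}$ be the subspaces of variables that are almost surely functions of $X$, of $Y$, and of $(X,Y)$, respectively. Define
\begin{equation}\label{eq:kappa}
\kappa=\tfrac12\big(\dim\cL_{XY}-\dim\cL_X-\dim\cL_Y\big).
\end{equation}

\begin{theorem}\label{thm:third}
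Consider a regular AVC for which $P^\star$ is not symmetrizable. For every $\eps\in(0,1)\setminus\{1/2\}$,
\begin{equation}\label{eq:main}
\log M^\star(n,\eps)=nC-\sqrt{nV}\,\Qi(\eps)+\kappa\log n+O(1),
\end{equation}
and the same expansion holds for $M_r^\star(n,\eps)$. The case $V=0$ is included. The value $\eps=1/2$ is also allowed if each of $P^\star,Q^\star$ is the only best response to the other.
\end{theorem}

\begin{corollary}\label{cor:generic}
Fix the alphabets, costs and budgets. Lebesgue-almost every $W$ with $C>0$ is regular and has $V>0$ and $\kappa=\frac12$. Hence, for almost every $W$, if some member of $\Pi_X$ is not symmetrizable, then for all $\eps\ne1/2$,
\[
\log M^\star(n,\eps)=nC-\sqrt{nV}\,\Qi(\eps)+\tfrac12\log n+O(1).
\]
\end{corollary}

By \eqref{eq:dims} below, $\kappa\in\{-\frac12,0,\frac12,1\}$. The following examples show that all four values occur. The first two channels are those studied in \cite{CN,KK}. In both, the inputs and states are binary, $g(x)=x$ and $\ell(s)=s$. We write $p=P(1)$ and $q=Q(1)$.

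\begin{example}[Binary symmetric AVC]
Let $Y=X\oplus S$, with $0<\Lambda<\min\{\Gamma,\frac12\}$ and $\Gamma\ne\frac12$. The saddle point $p=\min\{\Gamma,\frac12\}$, $q=\Lambda$ is regular, and its input is not symmetrizable. If $\Gamma<\frac12$, then $\cL$ is spanned by the centered versions of $X,S,Y$, and the three dimensions in \eqref{eq:kappa} are $3,1,1$. If $\Gamma>\frac12$, then $V=0$, $\cL$ is spanned by $S-\Lambda$, and the dimensions are $1,0,0$. In both cases $\kappa=\frac12$.
\end{example}

\begin{example}[Binary adding AVC]
Let $Y=X+S$, with $0<\Lambda<\min\{\Gamma,\frac12\}$. An input with $\Lambda<p<1$ is not symmetrizable. With $\varrho=\bbP(X=1|Y=1)$,
\[
\partial_pI=\log\tfrac{1-p}{p}+(1-q)\log\varrho-q\log(1-\varrho),\qquad\partial_qI=(1-p)\log(1-\varrho)-p\log\varrho.
\]
At $q=\Lambda$, the first derivative vanishes at a single point $p_0>\frac12$. The second is negative for $\Lambda<p<1$, because then $\varrho>\max\{p,\frac12\}$. So the saddle point is $(\min\{\Gamma,p_0\},\Lambda)$, and it is regular if $\Gamma\ne p_0$. Only the output $1$ leaves $X$ uncertain, and $\imath(0;1)\ne\imath(1;1)$. Hence $\dim\cL_{XY}-\dim\cL_Y=1$. This gives $\kappa=\frac12$ for $\Gamma>p_0$ and $\kappa=0$ for $\Gamma<p_0$.
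\end{example}

\begin{example}[The extreme values]
Use the binary symmetric AVC, without an input constraint, in parallel with an ordinary binary symmetric channel with crossover probability in $(0,\frac12)$. Then $\cL$ is spanned by the two centered noise bits. They are functions of $(X,Y)$, and they are independent of $X$ and of $Y$ separately. So $\kappa=1$. At the other extreme, a noiseless binary channel with weight constraint $\Gamma<\frac12$ has dimensions $1,1,1$, so $\kappa=-\frac12$.
\end{example}

The proof of Thm.~\ref{thm:third} avoids every union bound over types. The converse uses a bounded number of output distributions, and the decoder uses a bounded number of metrics, all within $O(n^{-1/2})$ of those of the saddle point. We need three lemmas. The first is an elementary anti-concentration bound.

\begin{lemma}\label{lem:anti}
Let $A_1,\dots,A_n$ be independent random vectors. Let $e_1,\dots,e_d$ be vectors that converge, as $n\to\infty$, to linearly independent limits. Suppose that, for each $j$, at least $cn$ of the $A_i$ have two atoms of mass at least $c$ that differ by $e_j$. Then for each fixed $c'>0$,
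\[
\sup_u\,\bbE\exp\Big\{-c'\Big|\sum_iA_i-u\Big|\Big\}\le Kn^{-d/2}.
\]
\end{lemma}
\begin{IEEEproof}
Assign disjoint sets of $\lfloor cn/d\rfloor$ such indices to $e_1,\dots,e_d$. Each assigned $A_i$ is, with probability $2c$, a fair choice between its two atoms. Condition on which indices make a fair choice, and on all other summands. The sum is then a constant plus $\sum_jm_je_j$, where the $m_j$ are independent symmetric binomials. Except with exponentially small probability, each has order $n$ trials, so each value of $(m_1,\dots,m_d)$ has probability at most $Kn^{-d/2}$. Finally, $\sum_{m\in\bbZ^d}\exp\{-c'|\sum_jm_je_j-u|\}$ is bounded uniformly in $u$ and large $n$.
\end{IEEEproof}

For the next two lemmas the AVC is regular. Write $W^\star=W_{Q^\star}$ and $q^\star=P^\star W^\star$. Let $\cT_X$ be the space of signed measures $\Delta$ on $\cX_\star$ with total mass zero and $a\,g(\Delta)=0$, and define $\cT_S$ in the same way. Every $P\in\cP_X$ is within $Kd_X(P)$ of $P^\star+\cT_X$, and likewise for $Q\in\cP_S$.

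\begin{lemma}\label{lem:lin}
The function $\imath$ extends to a map $\cX\times\cY\to[-\infty,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $W^\star(y|x)=q^\star(y)e^{\imath(x;y)}$, and $B(x|y):=P^\star(x)e^{\imath(x;y)}$ is a distribution in $x$ for every $y$. Moreover $\imath(x;y)$ is finite if $W(y|x,s)>0$ and either $x\in\cX_\star$ or $s\in\cS_\star$.
\item[(b)] $\bbE_{P,Q^\star}\imath\le C-c_0d_X(P)$ on $\cP_X$, and $\bbE_{P^\star,Q}\imath\ge C+c_0d_S(Q)$ on $\cP_S$. Also $\bbE_{\Delta,Q^\star}\imath=\bbE_{P^\star,\theta}\imath=0$ for $\Delta\in\cT_X$ and $\theta\in\cT_S$.
\item[(c)] Define the finite families of functions
\begin{align*}
\cH_X&=\{\pm(\one\{y=y_0\}-q^\star(y_0)):y_0\in\cY\},\\
\cH_S&=\{\pm\one\{y=y_0\}(\one\{x=x_0\}-B(x_0|y_0)):x_0\in\cX,\ y_0\in\cY\}.
\end{align*}
Let $\cN_X=\{\Delta\in\cT_X:\bbE_{\Delta,Q^\star}h=0\ \forall h\in\cH_X\}$ and $\cN_S=\{\theta\in\cT_S:\bbE_{P^\star,\theta}h=0\ \forall h\in\cH_S\}$. For every nonzero $\Delta\in\cN_X$ there is $\theta\in\cT_S$ with $\bbE_{\Delta,\theta}\imath\ne0$. For every nonzero $\theta\in\cN_S$ there is $\Delta\in\cT_X$ with $\bbE_{\Delta,\theta}\imath\ne0$.
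\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Differentiating \eqref{eq:reg} at $P^\star$ in the direction of $P$ gives $\sum_xP(x)D(W^\star(\cdot|x)\|q^\star)\le C-c_0d_X(P)$. Some $P\in\cP_X$ has full support, so $q^\star(y)=0$ implies $W^\star(y|x)=0$ for all $x$. Next, recall that
\begin{equation}\label{eq:backward}
I(P,Q)=\max_B\,\bbE_{P,Q}\log\frac{B(x|y)}{P(x)},
\end{equation}
where the maximizer is the posterior, uniquely so at outputs of positive probability. The right side is concave and upper semicontinuous in $B$, and linear in $Q$. By \eqref{eq:reg} and the minimax theorem, a single channel $B$ from $\cY$ to $\cX_\star$ satisfies $\bbE_{P^\star,Q}\log(B/P^\star)\ge C+c_0d_S(Q)$ for all $Q\in\cP_S$. Taking $Q=Q^\star$ shows that $B$ is the posterior wherever $q^\star(y)>0$. Where $q^\star(y)=0$, put $\imath=\log(B/P^\star)$ on $\cX_\star$ and $\imath=0$ elsewhere. Taking $Q$ of full support gives the finiteness claim for $x\in\cX_\star$. The equalities in (b) hold because small moves along $\cT_X$ and $\cT_S$ are feasible in both directions. This proves (a) and (b).

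Suppose that $\Delta\in\cN_X$ and $\bbE_{\Delta,\theta}\imath=0$ for all $\theta\in\cT_S$. Then $Q\mapsto\bbE_{\Delta,Q}\imath$ vanishes on $Q^\star+\cT_S$, so it is $O(d_S(Q))$. Let $P_t=P^\star+t\Delta$. In \eqref{eq:backward}, use the backward channel proportional to $P_t(x)e^{\imath(x;y)}$. Its normalizer is $1$ where $q^\star(y)>0$, since $\Delta W^\star=0$. It is $1+O(t)$ at the other outputs, which have total probability at most $d_S(Q)$. Therefore
\[
I(P_t,Q)\ge C+(c_0-K|t|)\,d_S(Q).
\]
So $P_t\in\Pi_X$ for small $t$, and uniqueness forces $\Delta=0$.

Suppose that $\theta\in\cN_S$ and $\bbE_{\Delta,\theta}\imath=0$ for all $\Delta\in\cT_X$. Let $Q_t=Q^\star+t\theta$. The posterior under $(P^\star,Q_t)$ is still $B$. So $\imath_{P^\star,Q_t}$ equals $\imath$ for $x\in\cX_\star$, and equals $\imath+O(t)$ for other $x$. Hence
\[
I(P,Q_t)\le\bbE_{P,Q_t}\imath_{P^\star,Q_t}\le C-(c_0-K|t|)\,d_X(P).
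\]
So $Q_t\in\Pi_S$ for small $t$, and $\theta=0$.
\end{IEEEproof}

We now define the random state sequence of the converse. Fix $\theta_0\in\cT_S$ and $R>0$. Let $\xi$ be a standard Gaussian vector in $\cT_S$, conditioned on $|\xi|\le\log n$. Form a type $Q_\xi$ from
\[
Q^\star+(\theta_0+R\xi)/\sqrt n
\]
by rounding down every entry except that of one cheapest letter of $\cS_\star$. Draw $\bS$ uniformly from the type class of $Q_\xi$, and call its law $\pi_S$. Then $\bS$ is feasible and
\begin{equation}\label{eq:shell}
b\,|\ell(\bS)-n\Lambda|\le K.
\end{equation}
Each type has probability at most $Kn^{-\dim\cT_S/2}$, and $\dim\cT_S=|\cS_\star|-1-b$. By Stirling's formula, the type class of $Q_\xi$ has $Q^{\star n}$-probability at least $cn^{-(|\cS_\star|-1)/2}e^{-K(1+|\xi|^2)}$. Hence
\begin{equation}\label{eq:omega}
\omega_S(\bS):=\max\Big\{0,\log\frac{\pi_S(\bS)}{n^{b/2}Q^{\star n}(\bS)}\Big\}\le K(1+|\xi|^2).
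\end{equation}
Define the codeword law $\pi_X$ and the function $\omega_X$ in the same way from $P^\star,\cT_X,a$, with their own shift and spread. Shifts of order $n^{-1/2}$ were used for compound channels in \cite{Pcomp}, and ensembles on cost shells of bounded width appear in \cite{SMG14}.

Let $\chi(\bx,\by)=0$ if $\hat P_{\bx\by}(x,y)\ge\frac12P^\star(x)W^\star(y|x)$ for all $x,y$, and $\chi=1$ otherwise. For a constant $T>0$, define an upper and a lower score:
\begin{align*}
\su&=\imath(\bx;\by)+\frac T{\sqrt n}\min_{h\in\cH_X}h(\by)+\frac{c_0}2nd_X(\hat P_\bx)+2\omega_S(\bs)+4\chi\log n,\\
\slo&=\imath(\bx;\by)+\frac T{\sqrt n}\max_{h\in\cH_S}h(\bx,\by)-\frac{c_0}2nd_S(\hat P_\bs)-2\omega_X(\bx)-4\chi\log n.
\end{align*}
We always evaluate $\su$ with a fixed feasible $\bx$ and $\bS\sim\pi_S$, and $\slo$ with a fixed feasible $\bs$ and $\bX\sim\pi_X$.

\begin{lemma}\label{lem:score}
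Let $\gamma_n(\eps)=nC-\sqrt{nV}\,\Qi(\eps)$. The constant $T$ and the parameters of $\pi_S,\pi_X$ can be chosen so that the following hold for all feasible $\bx$ and $\bs$. If $V>0$ and $\eps$ is as in Thm.~\ref{thm:third}, then for all $t\ge0$,
\begin{align}
\bbP(\su<\gamma_n(\eps)-t)&\ge\eps-K(1+t)/\sqrt n,\label{eq:su}\\
\bbP(\slo\le\gamma_n(\eps)+t)&\le\eps+K(1+t)/\sqrt n,\label{eq:sl}
\end{align}
with all constants locally uniform in $\eps$. If $V=0$, then for $t\ge1$ both $\bbP(\su\ge nC+t)$ and $\bbP(\slo\le nC-t)$ are at most $K/t+K/n$.
\end{lemma}
\begin{IEEEproof}
We prove the claims for $\su$. Those for $\slo$ follow from the same argument after exchanging inputs with states and replacing $(\imath,C,\eps)$ by $(-\imath,-C,1-\eps)$. Lemma~\ref{lem:clt}, the finiteness of $\imath$, and Lemma~\ref{lem:lin}(b),(c) are all invariant under this exchange.

Let $P=\hat P_\bx$ and $\Delta=P-P^\star$. Let $D\in\cT_S$ be the orthogonal projection of $s\mapsto\bbE_{\Delta,s}\imath$ onto $\cT_S$. Put
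\[
\alpha=\max_{h\in\cH_X}\bbE_{P,Q^\star}h,\qquad\rho=\alpha+d_X(P),\qquad\sigma^2=v_\imath(P,Q^\star).
\]
The vector $\Delta$ is within $K\rho$ of $\cN_X$. By Lemma~\ref{lem:lin}(c), the linear map $\Delta\mapsto D$ is injective on $\cN_X$. Hence
\begin{equation}\label{eq:Delta}
|\Delta|\le K(|D|+\rho).
\end{equation}
Choose $h\in\cH_X$ with $\bbE_{P,Q^\star}h=-\alpha$. Put $\phi=\imath+Th/\sqrt n$ and $J=\phi(\bx,\bY)-n\bbE_{P,Q_\xi}\phi$. By Lemma~\ref{lem:lin}(b),
\[
n\bbE_{P,Q_\xi}\phi\le nC-c_0nd_X(P)+\sqrt n\,\big[\langle D,\theta_0+R\xi\rangle-T\alpha\big]+K(1+|\xi|).
\]
With \eqref{eq:omega} and $c_0n/4\ge T\sqrt n$, this gives
\begin{equation}\label{eq:ubound}
\su-nC\le J+\sqrt n\,\big[\langle D,\theta_0+R\xi\rangle-T\rho\big]-\frac{c_0}4nd_X(P)+K(1+|\xi|^2)+4\chi\log n.
\end{equation}
Given $\xi$, Lemma~\ref{lem:clt} applies to $J$, and \eqref{eq:vpoly} shows that
\begin{equation}\label{eq:vclose}
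|v_\phi(P,Q_\xi)-\sigma^2|\le K(1+|\xi|)/\sqrt n.
\end{equation}
Fix $\delta>0$ so small that $|\Delta|\le\delta$ implies $\sigma^2\ge V/2$ and $P\ge\frac34P^\star$. For such $\Delta$, Chebyshev's inequality gives $\bbP(\chi=1)\le K/n$.

\emph{Choice of parameters when $V>0$.} Let $z=\Qi(\eps)$, and suppose first that $z\ne0$. By \eqref{eq:vpoly}, there is a linear functional $\lambda$ such that
\[
\sigma^2=V+2\sqrt V\lambda(\Delta)-\var_{S\sim Q^\star}(\bbE_{\Delta,S}\imath).
\]
Put $\bar\sigma=\sqrt V+\lambda(\Delta)$. Since $\sigma^2\ge0$, we have $\bar\sigma\ge\sqrt V/2$. The space $\cT_S$ is orthogonal to constants, so the last variance is at least $c|D|^2$. Together with \eqref{eq:Delta}, this gives
\begin{equation}\label{eq:gap}
c|D|^2\le\bar\sigma^2-\sigma^2\le K(|D|^2+\rho).
\end{equation}
Let $\tau^2=\sigma^2+R^2|D|^2$. If $z>0$, take $R^2$ larger than the constant $K$ in \eqref{eq:gap}. If $z<0$, take $R^2$ smaller than the constant $c$. Since $\tau+\bar\sigma$ is bounded above and away from zero, in both cases
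\begin{equation}\label{eq:tau}
z(\tau-\bar\sigma)\ge c|D|^2-K\rho.
\end{equation}
If $P^\star$ is the only best response to $Q^\star$, then $\cN_X=\{0\}$, because $I(\cdot,Q^\star)$ is constant along $\cN_X$. In that case $|D|^2\le K\rho$, so \eqref{eq:tau} holds with $R=1$ uniformly for bounded $z$, including $z=0$.

By injectivity on $\cN_X$, there is $\theta_1\in\cT_S$ such that $\lambda(\Delta)=\langle D,\theta_1\rangle$ on $\cN_X$. For general $P$ the two sides differ by at most $K\rho$. Take $\theta_0=z\theta_1$. By \eqref{eq:Delta} and \eqref{eq:tau}, for every sufficiently large constant $T$,
\begin{equation}\label{eq:margin}
-z\sqrt V-\langle D,\theta_0\rangle+T\rho\ \ge\ -z\bar\sigma+(T-K)\rho\ \ge\ -z\tau+c|\Delta|^2.
\end{equation}

\emph{Evaluation when $V>0$.} By \eqref{eq:ubound} and \eqref{eq:margin}, the event in \eqref{eq:su} occurs if
\begin{equation}\label{eq:event}
\frac J{\sqrt n}+R\langle D,\xi\rangle<-z\tau+c|\Delta|^2-\frac{t+K(1+|\xi|^2)+4\chi\log n}{\sqrt n}.
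\end{equation}
The conditioning on $|\xi|\le\log n$ changes probabilities by $o(1/n)$. Without it, $\sigma G+R\langle D,\xi\rangle$ has the law of $\tau G$.

Suppose $|\Delta|\le\delta$. Then $\sigma$ is bounded away from zero. Apply Lemma~\ref{lem:clt} and \eqref{eq:vclose} for each $\xi$, and then average over $\xi$. Replacing $J/\sqrt n$ by $\sigma G$ and dropping the last fraction in \eqref{eq:event} costs at most $K(1+t)/\sqrt n$. What remains has probability at least $\Phi(-z)=\eps$.

Suppose $|\Delta|>\delta$. The left side of \eqref{eq:event} approaches $\tau G$ in L\'evy distance, uniformly in $P$. For $t\le c\delta^2\sqrt n/4$, the right side is at least $-z\tau+c\delta^2/2$. As $\tau$ is bounded, the probability is at least $\eps$ for large $n$, even when $\tau=0$. For larger $t$, \eqref{eq:su} is trivial once $K$ is large.

\emph{The case $V=0$.} Now $\imath(x;y)=f_1(x)+f_2(s)$ on the support of $(X,S,Y)$. So $\bbE_{\Delta,\theta}\imath$ vanishes on $\cT_X\times\cT_S$. It follows that $|D|\le Kd_X(P)$, and then $|\Delta|\le K\rho$ by \eqref{eq:Delta}. Take $T=R=1$ and $\theta_0=0$, and write $m=nd_X(P)$. From \eqref{eq:ubound},
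\[
\su-nC\le(J-c_0m/8)+K(1+|\xi|^2)+(4\chi\log n-\sqrt n\rho).
\]
By \eqref{eq:vmin} and Lemma~\ref{lem:clt}, $\var(J|\xi)\le K(1+m)$. The inequalities of Chebyshev and Markov show that each of the first two terms is at least $t/2$ with probability at most $K/t$. The third is positive only if $|\Delta|\le\delta$ and $\chi=1$, which has probability at most $K/n$.
\end{IEEEproof}

We next rewrite $\kappa$. Let $w=1$ if $b=1$ and $\ell(S)$ is almost surely a function of $(X,Y)$, and $w=0$ otherwise. Let $k=\dim\cL_Y$. If $V>0$, then $\imath$ is not of the form $f_1(X)+f_2(S)$. If $V=0$, then Lemma~\ref{lem:lin}(b) shows that $f_1$ is orthogonal to $\cT_X$ and $f_2$ to $\cT_S$, so $\imath-C$ lies in the span of the two cost variables. Since $X$ and $S$ are independent, in either case
\begin{equation}\label{eq:dims}
\dim\cL_X=a,\qquad\dim\cL_{XY}=\one\{V>0\}+a+w,\qquad\kappa=\tfrac12\big(\one\{V>0\}+w-k\big).
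\end{equation}

\begin{IEEEproof}[Proof of the converse part of Thm.~\ref{thm:third}]
Let the jammer use $\pi_S$, and fix a threshold $\gamma$. For $h\in\cH_X$, let $q_h$ be the distribution proportional to $q^\star e^{-Th/\sqrt n}$. Its normalizer is $1+O(1/n)$, because $h$ has mean zero under $q^\star$. Writing $\imath_h=\imath+Th/\sqrt n$, we obtain
\begin{equation}\label{eq:qh}
W^{\star n}(\by|\bx)\le Ke^{\imath_h(\bx;\by)}q_h^n(\by).
\end{equation}
Let the coordinates of $\varphi(Y)\in\mathbb R^k$ form a basis of $\cL_Y$. There are vectors $\beta,\beta',\beta''$ such that
\[
\varphi(y)=\beta(\imath(x;y)-C)+\beta'a(g(x)-\Gamma)+\beta''b(\ell(s)-\Lambda)
\]
whenever $x\in\cX_\star$, $s\in\cS_\star$ and $W(y|x,s)>0$. Define a function of the output alone by
\[
\psi_h(\by)=\varphi(\by)-\beta\big(\gamma-nC-Th(\by)/\sqrt n\big).
\]
Consider a feasible $\bx$ and a pair $(\bs,\by)$ of positive probability for which $\su<\gamma$. Let $h$ attain the minimum in $\su$, and put $u=\gamma-\imath_h(\bx;\by)$. Then
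\[
u\ge\tfrac{c_0}2nd_X(\hat P_\bx)+2\omega_S(\bs)+4\chi\log n.
\]
Summing the identity for $\varphi$ over the block and using \eqref{eq:shell} gives $\psi_h(\by)=-\beta u+O(1+nd_X(\hat P_\bx))$. Thus $|\psi_h(\by)|\le K(1+u)$, and
\begin{equation}\label{eq:absorb}
e^{\omega_S(\bs)-u}\le n^{-2\chi}e^{-u/2}\le Kn^{-2\chi}e^{-c|\psi_h(\by)|}.
\end{equation}

Let $p(\bx,\by)$ be the posterior probability of \eqref{eq:shell} given $(\bx,\by)$, computed as if the states were i.i.d.\ with law $Q^\star$. We claim that
\begin{equation}\label{eq:post}
n^{b/2-2\chi}\,p(\bx,\by)\le Kn^{w/2}.
\end{equation}
This is trivial unless $b=1$, $w=0$ and $\chi=0$. In that case some pair $(x,y)$ leaves $\ell(S)$ uncertain, and it occurs at least $cn$ times. The states are independent under the posterior, so Lemma~\ref{lem:anti} with $d=1$ gives \eqref{eq:post}.

Combining $\pi_S\le n^{b/2}e^{\omega_S}Q^{\star n}$ with \eqref{eq:qh}--\eqref{eq:post} gives
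\[
\bbP(\bY=\by,\ \su<\gamma\mid\bx)\le Kn^{w/2}e^\gamma\sum_{h\in\cH_X}q_h^n(\by)e^{-c|\psi_h(\by)|}.
\]
The right side does not depend on $\bx$. The coordinates of $\varphi(Y)$ are centered and linearly independent, so the differences of its values span $\mathbb R^k$. By Lemma~\ref{lem:anti}, the right side sums over $\by$ to at most $Kn^{(w-k)/2}e^\gamma$. Decoding sets are disjoint, so every code of size $M$ and error at most $\eps$ satisfies
\[
1-\eps\le\max_\bx\bbP(\su\ge\gamma)+Kn^{(w-k)/2}e^\gamma/M.
\]
This also holds with shared randomness, because $\pi_S$ does not depend on the code.

If $V>0$, take $\gamma=\gamma_n(\eps+K'/\sqrt n)=\gamma_n(\eps)+O(1)$ with $K'$ large. By \eqref{eq:su}, the first term on the right is at most $1-\eps-1/\sqrt n$. If $V=0$, take $\gamma=nC+K'$, so that this term is at most $(1-\eps)/2$. In both cases \eqref{eq:dims} gives $M\le Kn^\kappa e^{\gamma_n(\eps)}$.
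\end{IEEEproof}

\begin{IEEEproof}[Proof of the achievability part of Thm.~\ref{thm:third}]
We have $C>0$, since otherwise $U=U'=Q^\star$ would symmetrize $P^\star$. We apply Thm.~\ref{thm:KK} with $\pi=\pi_X$, and Lemma~\ref{lem:succ} with $\cK=\{P^\star\}$.

If $w=1$, let $\hat\ell(X,Y)=\ell(S)-\Lambda$, and set $\hat\ell=0$ off the support of $(X,Y)$. If $w=0$, let $\hat\ell=0$. Define the decoding metric
\[
\sm(\bx,\by)=\max_{h\in\cH_S}\imath_h(\bx;\by)-c_1|\hat\ell(\bx,\by)|-2\omega_X(\bx)-4\chi\log n,
\]
where again $\imath_h=\imath+Th/\sqrt n$. The transmitted codeword satisfies $|\hat\ell(\bX,\bY)|\le Knd_S(\hat P_\bs)$. So $\sm(\bX,\bY)\ge\slo$ if $c_1>0$ is small enough. We need two estimates for an independent codeword $\bar\bX$.

\emph{The probability of a high score.} We claim that, for all $\by$ and $t$,
\begin{equation}\label{eq:pair}
\bbP(\sm(\bar\bX,\by)\ge t)\le Kn^{-\kappa}e^{-t}.
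\end{equation}
Let $B_h(\cdot|y)$ be the distribution proportional to $B(\cdot|y)e^{Th(\cdot,y)/\sqrt n}$. Its normalizer is $1+O(1/n)$, because $h(\cdot,y)$ has mean zero under $B(\cdot|y)$. Suppose that $\sm(\bar\bx,\by)\ge t$. Let $h$ attain the maximum, and put $u=\imath_h(\bar\bx;\by)-t$. Then $u\ge c_1|\hat\ell|+2\omega_X+4\chi\log n$, so
\begin{equation}\label{eq:point}
\pi_X(\bar\bx)\le n^{a/2}e^{\omega_X(\bar\bx)}P^{\star n}(\bar\bx)\le Kn^{a/2-2\chi}e^{-t}e^{-u/2}B_h^n(\bar\bx|\by).
\end{equation}
Let $A=(\imath_h,\,a(g-\Gamma),\,\hat\ell)$, a vector-valued function of $(x,y)$. By the input version of \eqref{eq:shell}, $|A(\bar\bx,\by)-(t,0,0)|\le K(1+u)$. Hence $e^{-u/2}\le Ke^{-c|A(\bar\bx,\by)-(t,0,0)|}$.

Consider the limits, as $n\to\infty$, of the differences $A(x,y)-A(x',y)$, where $(x,y)$ and $(x',y)$ are in the support of $(X,Y)$. A linear functional annihilates all of them exactly when the corresponding element of $\cL_{XY}$ lies in $\cL_Y$. So they span a space of dimension $d=\dim\cL_{XY}-\dim\cL_Y\le3$. If $\hat P_\by\ge q^\star/2$, then summing \eqref{eq:point} and applying Lemma~\ref{lem:anti} under each $B_h^n(\cdot|\by)$ gives the bound $Kn^{(a-d)/2}e^{-t}$. Otherwise $\chi=1$ for every $\bar\bx$, and \eqref{eq:point} gives the smaller bound $Kn^{a/2-2}e^{-t}$. Since $\kappa=(d-a)/2$, this proves \eqref{eq:pair}.

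\emph{The probability of passing the consistency check.} Let $\gamma=nC+O(\sqrt n)$ and $\cA=\{(\bx,\by):\sm(\bx,\by)>\gamma\}$. We claim that, for every $(\bx,\by)\in\cA$,
\begin{equation}\label{eq:spoof}
\bbP\big((\bar\bX,\by)\in\cA,\ \bar\bX\succ\bx\big)\le e^{-\gamma-cn}.
\end{equation}
The reason is that a codeword that fits $\by$ by chance is correlated with $\bx$, whereas the check requires it to be nearly independent of $\bx$. Define
\[
\Theta(\bar\bx)=\frac1n\sum_i\frac{\one\{\bar x_i=x_i\}}{P^\star(x_i)}.
\]
All codeword types tend to $P^\star$, so $\bar\bx\succ\bx$ implies $\Theta(\bar\bx)\le1+K\eta+o(1)$. Under $B_h^n(\cdot|\by)$, on the other hand, $\Theta$ is an average of independent bounded variables with mean
\[
\frac{1+o(1)}n\sum_ie^{\imath(x_i;y_i)}\ge(1+o(1))\,e^{\imath(\bx;\by)/n}\ge e^C-o(1).
\]
Choose $\eta$ so that $1+K\eta<e^C$. Hoeffding's inequality and \eqref{eq:point} with $t=\gamma$ then give \eqref{eq:spoof}.

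\emph{The test.} Set $Z(\bx,\bar\bx,\by)=1$ if $(\bx,\by)\in\cA$ and at least one of the following holds:
\begin{enumerate}
\item $(\bar\bx,\by)\notin\cA$;
\item $\bx\succ\bar\bx$;
\item $\bar\bx\not\succ\bx$ and $\sm(\bx,\by)>\sm(\bar\bx,\by)$.
\end{enumerate}
By Lemma~\ref{lem:succ}, $Z(\bx,\bar\bx,\by)Z(\bar\bx,\bx,\by)=0$. Suppose that $(\bx,\by)\in\cA$ and $Z=0$. Then $\bx\not\succ\bar\bx$, so the third term of \eqref{eq:KK} is exponentially small. Moreover, either $\sm(\bar\bx,\by)\ge\sm(\bx,\by)$ or the event in \eqref{eq:spoof} occurs. Take $M=\lfloor c_2n^\kappa e^\gamma\rfloor$ with $c_2$ small. By \eqref{eq:KK}, \eqref{eq:pair} and \eqref{eq:spoof}, some deterministic code has error at most
\[
\max_\bs\bbE\min\{1,e^{\gamma-\sm(\bX,\bY)}\}+e^{-cn}\le\max_\bs\int_0^\infty\bbP(\slo\le\gamma+t)e^{-t}\,dt+e^{-cn}.
\]
If $V>0$, take $\gamma=\gamma_n(\eps-K'/\sqrt n)$. If $V=0$, take $\gamma=nC-K'$. By Lemma~\ref{lem:score}, the error is at most $\eps$ when $K'$ is a large constant. In both cases $\log M=\gamma_n(\eps)+\kappa\log n-O(1)$.
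\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:generic}]
We may assume that all entries of $W$ are positive. Then $(X,S,Y)$ has support $\cX_\star\times\cS_\star\times\cY$, so $w=0$. If $\imath$ were the sum of a function of $x$ and a function of $y$ on this support, then $X$ and $Y$ would be independent and $C=0$. So $C>0$ implies $V>0$ and $k=0$, and hence $\kappa=\frac12$ whenever the AVC is regular.

We prove that regularity holds almost everywhere by induction on $|\cX|$. The case $|\cX|=1$ is vacuous. Take faces $\cF\subseteq\cF'$ of $\cP_X$ and $\cG\subseteq\cG'$ of $\cP_S$. For $P,Q$ in the relative interiors of $\cF,\cG$, write $\imath=\imath_{P,Q}$. Let $\Psi(W,P,Q)$ be the pair of linear functionals $\Delta\mapsto\bbE_{\Delta,Q}\imath$ and $\theta\mapsto\bbE_{P,\theta}\imath$, restricted to the tangent spaces of $\cF'$ and $\cG'$. This map is smooth. Let $\Omega$ be the open set on which its derivative in $W$ is onto. By the parametric form of Sard's theorem, for almost every $W$ the derivative of $\Psi$ in $(P,Q)$ is onto at every zero in $\Omega$. This holds simultaneously for the finitely many choices of faces.

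For such a $W$, choose $(P,Q)$ in the relative interior of $\Pi_X\times\Pi_S$. Let $\cF,\cG$ be the smallest faces containing $P,Q$, so that $\Pi_X\times\Pi_S\subseteq\cF\times\cG$. Let $\cF'$ be the face that maximizes $\bbE_{\cdot,Q}\imath$, and $\cG'$ the face that minimizes $\bbE_{P,\cdot}\imath$. Then $\Psi(W,P,Q)=0$. Suppose that this point lies in $\Omega$. Counting dimensions gives $\cF=\cF'$ and $\cG=\cG'$, and the zero is isolated. All nearby saddle points are zeros, so the convex set $\Pi_X\times\Pi_S$ is a single point. Also $\cF=\{d_X=0\}$, and $\bbE_{P',Q}\imath<C$ at every vertex $P'$ outside $\cF$. Hence $I(P',Q)\le\bbE_{P',Q}\imath\le C-c_0d_X(P')$ on $\cP_X$. The other half of \eqref{eq:reg} follows in the same way from $I(P,Q')\ge\bbE_{P,Q'}\imath$.

It remains to show that $(W,P,Q)\in\Omega$ outside a null set of channels. Since $C>0$, some matrix $H(y|x)$ with zero row sums has $\sum_{x,y}P(x)H(y|x)\imath(x;y)=1$. Perturb $W$ in the direction $f(s)H(y|x)$, where $\sum_sQ(s)f(s)=0$. This fixes $W_Q$, so it fixes the first component of $\Psi$, and it moves the second component arbitrarily. It therefore suffices that the derivative of the first component be onto.

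If it is not onto, some nonzero $\Delta$ tangent to $\cF'$ annihilates its range. Put $r(y)=\sum_x\Delta(x)e^{\imath(x;y)}$. Differentiating with respect to $W_Q$ shows that, for each $x$,
\begin{equation}\label{eq:rank}
\Delta(x)\imath(x;y)-P(x)r(y)\quad\text{does not depend on }y.
\end{equation}
Suppose that $r$ is not constant. If $P(x)>0$, then $\Delta(x)\ne0$ and $\imath(x;y)=\beta_xr(y)+\beta'_x$, where $\beta_x=P(x)/\Delta(x)$. If $P(x)=0$, then $\Delta(x)e^{\imath(x;y)}$ is constant in $y$. Consequently the function
\[
\zeta(t)=\sum_{x:P(x)>0}\Delta(x)e^{\beta_xt+\beta_x'}-t
\]
takes the same value at all the points $r(y)$. Its derivative $\zeta'(t)=\sum_xP(x)e^{\beta_xt+\beta'_x}-1$ vanishes at these points. By Rolle's theorem $\zeta'$ has at least three zeros, which is impossible because $\zeta'$ is strictly convex.

So $r$ is constant. By \eqref{eq:rank}, $\Delta$ is supported on letters with $\imath(x;\cdot)\equiv0$, and there are at least two of them, say $x_1$ and $x_2$. By linear programming duality, there is $\lambda_0\ge0$ such that $\bbE_{x,Q}\imath=C+\lambda_0(g(x)-\Gamma)$ for every letter used in $\cF'$. As $C>0$, this forces $g(x_1)=g(x_2)$. Moving the mass of $x_2$ to $x_1$ preserves $\imath$, the cost, and both first-order optimality conditions. Thus $Q$ is an optimal state distribution for the AVC with $x_2$ deleted. By induction, outside a null set this determines $Q$ without reference to $W(\cdot|x_2,\cdot)$. The equality $W_Q(\cdot|x_2)=W_Q(\cdot|x_1)$ then holds only on a null set, by Fubini's theorem.
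\end{IEEEproof}

\section{The Second-Order Term Without Regularity}\label{sec:second}

We now make no assumption about the saddle points. Put $f(P,Q)=I(P,Q)-C$ and $\sigma(P,Q)=\sqrt{V(P,Q)}$. For $t>0$, define
\begin{equation}\label{eq:game}
F_t(r)=\inf_\mu\sup_{Q\in\cP_S}\sum_P\mu(P)\,\bbP\big(tf(P,Q)+\sigma(P,Q)G\le r\big),
\end{equation}
where $\mu$ runs over finitely supported distributions on $\cP_X$. Let $V_+=\min_{P\in\Pi_X}\max_{Q\in\Pi_S}V(P,Q)$.

\begin{theorem}\label{thm:second}
Consider any cost-constrained AVC with $C>0$.
\begin{enumerate}
\item[(a)] The limit $F(r)=\lim_{t\to\infty}F_t(r)$ exists for every $r$. The function $L(\eps)=\sup\{r:F(r)\le\eps\}$ is finite and nondecreasing on $(0,1)$. At each of its continuity points,
\begin{equation}\label{eq:second}
\log M_r^\star(n,\eps)=nC+\sqrt n\,L(\eps)+o(\sqrt n).
\end{equation}
\item[(b)] The expansion \eqref{eq:second} also holds for $M^\star(n,\eps)$ if $W$ is not symmetrizable, or if some $Q^\star\in\Pi_S$ has no symmetrizable pair $(P,P')$ of best responses.
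\item[(c)] For $\eps<1/2$ we have $L(\eps)\ge-\sqrt{V_+}\,\Qi(\eps)$, with equality if $\Pi_X$ is a single point. In all cases $L(\eps)/\Qi(\eps)\to-\sqrt{V_+}$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

The next two examples show that \eqref{eq:main} cannot be extended to all non-symmetrizable channels, whatever constants are used for $V$ and $\kappa$. In both there are no cost constraints, the input is $(j,x)\in\{1,2\}\times\bbZ_4$, the state is binary, and we write $q$ for $Q(1)$.

\begin{example}[A non-Gaussian second-order term]\label{ex:nongauss}
The output is $(s,x+N)$, where the law of $N\in\bbZ_4$ depends on $(j,s)$. In state $0$, the noise for $j=1$ has full support, entropy $\log2$ and varentropy $v>0$, and the noise for $j=2$ is uniform on $\{0,1\}$. In state $1$, the noise is zero for $j=1$ and uniform on $\bbZ_4$ for $j=2$. The receiver sees the state, and the inputs $(1,0)$ and $(1,1)$ have different output laws in each state. So $W$ is not symmetrizable.

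Let $P_j$ be uniform on $\{j\}\times\bbZ_4$. Then $I((1-p)P_1+pP_2,q)=(1+q(1-2p))\log2$. No input exceeds $\log2$ in state $0$, so $C=\log2$ and $\Pi_S=\{q=0\}$. An optimal input has uniform output in state $0$. It puts mass at most $\frac12$ on $j=2$, since otherwise it falls below $\log 2$ in state $1$. Hence $V_+=v/2$.

In \eqref{eq:game}, take $r<0$ and let $\mu$ give mass $1-m$ to $P_1$ and $m$ to $P_2$. Consider a sequence of jammer choices along which $tq\log2\to u\in[0,\infty]$. The payoff against $P_1$ tends to $\Phi((r-u)/\sqrt v)$. The payoff against $P_2$ tends to zero if $u<|r|$, because $V(P_2,0)=0$. Therefore
\[
F(r)\le\max\big\{(1-m)\Phi(r/\sqrt v),\ m+(1-m)\Phi(2r/\sqrt v)\big\}.
\]
With $m=|r|/\sqrt{2\pi v}$, both entries are $\frac12-\frac32m+O(m^2)$. So as $\eps\uparrow\frac12$,
\[
L(\eps)\ge-\big(\tfrac23+o(1)\big)\sqrt v\,\Qi(\eps)>-\sqrt{V_+}\,\Qi(\eps).
\]
By part (c) of the theorem, $L$ is not a constant multiple of $\Qi$ on $(0,\frac12)$.
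\end{example}

\begin{example}[A remainder of order at least $n^{1/3}$]\label{ex:third}
Let $\nu_1,\nu_2$ be laws on $\bbZ_4$ with full support, entropy $\log2$, and different varentropies. In state $0$ the output is $x+N$ with $N\sim\nu_j$. In state $1$, with probability $\beta$ the output is a copy of $(j,x)$ in a separate alphabet, and otherwise it is uniform on $\bbZ_4$. If $P$ gives a uniform output in state $0$, a direct calculation gives
\begin{align*}
I(P,q)&=\log2+q\,\varphi(P)+(1-q\beta)\sum_jP(j)D(\nu_{j,q}\|\nu_j),\\
\varphi(P)&=\beta H(P)+\frac{1-\beta}4\sum_{j,y}P(j)\log(4\nu_j(y))-\log2,
\end{align*}
where $\nu_{j,q}=[(1-q)\nu_j+q(1-\beta)/4]/(1-q\beta)$. The maximum of $\varphi$ over all $P$ is negative at $\beta=0$ and positive at $\beta=1$. Choose $\beta$ so that it is zero. The maximizer $P^\star$ is unique, has full support, and is uniform in $x$ given $j$. The divergence term lies between $cq^2$ and $Kq^2$. Any input with $I(P,0)\ge\log2$ has uniform output in state $0$, so $(P^\star,q=0)$ is the only saddle point. The separate outputs prevent a symmetrizing channel from using state $1$, so $P^\star$ is not symmetrizable. Only \eqref{eq:reg} fails.

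Obtain $P_\delta$ from $P^\star$ by moving mass $\delta$, uniformly in $x$, to the class $j$ with the smaller varentropy. Then $I(P_\delta,q)\ge C-Kq\delta^2+cq^2$ and $\sigma(P_\delta,q)\le\sqrt V-c\delta+Kq$. For $z=\Qi(\eps)>0$, it follows that
\[
\min_q\big[nI(P_\delta,q)-z\sqrt n\,\sigma(P_\delta,q)\big]\ge nC-z\sqrt{nV}+c\sqrt n\,\delta-Kn\delta^4-K.
\]
Let $\delta$ be a small multiple of $n^{-1/6}$, and round $P_\delta$ to a type at a cost of $O(\log n)$. Apply Lemma~\ref{lem:crude}, using the Berry--Esseen bound of Lemma~\ref{lem:clt} for small $q$ and Chebyshev's inequality for other $q$. For every $\eps<1/2$ we obtain
\[
\log M^\star(n,\eps)\ge nC-\sqrt{nV}\,\Qi(\eps)+cn^{1/3}.
\]
\end{example}

\begin{remark}\label{rem:KK}
Both examples satisfy the hypotheses of \cite[Corollary 5]{KK}, if its sets of optimal distributions are read as the saddle point sets. That corollary, and the converse \cite[Thm.~3]{KK}, therefore need an additional assumption. The last step of the converse there identifies the best responses to an optimal state distribution with the optimal inputs. In our examples the first set is larger. Regularity is a sufficient additional assumption, even when best responses are not unique.
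\end{remark}

The existence of the limit $F$ rests on three known facts. First, the real field with exponentiation is o-minimal: every subset of $\mathbb R$ definable in it is a finite union of points and intervals \cite{Wilkie}. Second, a definable family of sets in an o-minimal structure has finite VC dimension \cite{Lask}. Third, given a family of finite VC dimension and $\delta>0$, there is an $N$ such that every distribution agrees to within $\delta$, on all sets of the family, with the empirical distribution of some $N$ points \cite{VC}. The third fact was used to find strategies of bounded support in \cite{MY}.

\begin{IEEEproof}[Proof of Thm.~\ref{thm:second}]
(a) The sets $\{P\in\cP_X:tf(P,Q)+\sigma(P,Q)\zeta\le r\}$, indexed by $(t,Q,\zeta,r)$, form a definable family. Fix an integer $m$, and let $N$ correspond to the accuracy $1/m$. With $\zeta_j=\Phi^{-1}((j-\frac12)/m)$ for $j=1,\dots,m$, the quantity
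\[
\min_{P_1,\dots,P_N\in\cP_X}\ \max_{Q\in\cP_S}\ \frac1{Nm}\big|\{(i,j):tf(P_i,Q)+\sigma(P_i,Q)\zeta_j\le r\}\big|
\]
is within $2/m$ of $F_t(r)$ for all $t$. It is a definable function of $t$ with finitely many values, so it is eventually constant. Since $m$ is arbitrary, $F_t(r)$ converges. The function $\sigma$ is bounded, and either player may use a saddle point strategy. So $F(r)$ tends to $0$ as $r\to-\infty$ and to $1$ as $r\to\infty$, and $L$ is finite.

Rounding to feasible types changes $\sqrt nf$ and $\sigma$ by $o(1)$, uniformly. So the last claim of Lemma~\ref{lem:clt} shows that, for every $\delta>0$,
\[
F(r-\delta)-o(1)\le\min_\mu e_n(\mu,nC+r\sqrt n)\le F(r+\delta)+o(1).
\]
If $L$ is continuous at $\eps$, then $F(r)<\eps$ for $r<L(\eps)$ and $F(r)>\eps$ for $r>L(\eps)$. Lemma~\ref{lem:crude} now gives \eqref{eq:second}.

(b) If $W$ is not symmetrizable, we use Ahlswede's elimination argument \cite{Ahl}. The unconstrained AVC has positive deterministic capacity \cite[Thm.~1]{CN}. So a prefix of length $\lceil n^{1/4}\rceil$ can carry a uniform key with $n^2$ values, with vanishing error. On the remaining symbols, take a code with shared randomness for the budgets $\Gamma-Kn^{-3/4}$ and $\Lambda+Kn^{-3/4}$. By Hoeffding's inequality and a union bound over $\bs$, it can be replaced by a uniform choice among $n^2$ deterministic codes, at an extra error of $O(n^{-1/2})$. The key makes this choice and is counted as part of the message. The feasible sets move by $O(n^{-3/4})$, which changes $\sqrt nf$ and $\sigma$ by $o(1)$. So \eqref{eq:second} is preserved.

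Under the second hypothesis, let $\cK$ be the set of best responses to $Q^\star$, and fix $P^\star\in\Pi_X$. For small $\delta\in(0,C)$, the set $\cK_\delta=\{P\in\cP_X:f(P,Q^\star)\ge-\delta\}$ lies within $\eta/2$ of $\cK$. By Lemma~\ref{lem:crude}, it suffices to show that $\mu$ can be restricted to $\cK_\delta$.

Form $\mu'$ from $\mu$ by replacing each $P\notin\cK_\delta$ with $P'=P^\star+\frac\delta C(P-P^\star)$. By concavity, $P'\in\cK_\delta$. We compare the payoff of $\mu'$ against $Q$ with that of $\mu$ against $Q'=(1-u)Q+uQ^\star$, for a small fixed $u>0$.
\begin{itemize}
\item If $P\in\cK_\delta$, then $f(P,Q')\le(1-u)f(P,Q)$. Also $\sigma(P,Q')-(1-u)\sigma(P,Q)$ tends to zero uniformly as $u\to0$.
\item If $P\notin\cK_\delta$ and $f(P,Q)\ge u\delta/2$, then $f(P',Q)\ge u\delta^2/(2C)$. So the payoff at $(P',Q)$ tends to $0$ as $t\to\infty$.
\item If $P\notin\cK_\delta$ and $f(P,Q)<u\delta/2$, then $f(P,Q')\le-u\delta/2$. So the payoff at $(P,Q')$ tends to $1$.
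\end{itemize}
All these limits are uniform. Letting $t\to\infty$ and then $u\to0$ shows that the restricted value at $r$ is asymptotically at most $F(r')$ for every $r'>r$. This is all that the argument in (a) requires.

(c) Let $P^\star$ attain $V_+$, and let $z=\Qi(\eps)>0$. The minimax step in Lemma~\ref{lem:lin}, with $c_0=0$, gives a function $\jmath=\log(B/P^\star)$ such that $\bbE_{P^\star,Q}\,\jmath\ge C$ on $\cP_S$. If $f(P^\star,Q)=0$, then $B$ attains the maximum in \eqref{eq:backward}, so $\sigma(P^\star,Q)$ equals $\varsigma(Q):=v_\jmath(P^\star,Q)^{1/2}$. The function $\varsigma$ is continuous by \eqref{eq:vpoly} and concave by \eqref{eq:vmin}.

For $A>0$, the game $Af(P,Q)-z\varsigma(Q)$ is thus concave-convex. Its value $\min_Q[A\max_Pf(P,Q)-z\varsigma(Q)]$ tends to $-z\sqrt{V_+}$ as $A\to\infty$. Let $P_A$ be optimal in this game, and put $P_t=P^\star+\frac At(P_A-P^\star)$. By concavity, $tf(P_t,Q)\ge(t-A)f(P^\star,Q)+Af(P_A,Q)$. Compactness then gives
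\[
\liminf_{t\to\infty}\min_Q\big[tf(P_t,Q)-z\sigma(P_t,Q)\big]\ge\min_{Q:f(P^\star,Q)=0}\big[Af(P_A,Q)-z\varsigma(Q)\big].
\]
Letting $A\to\infty$ shows that $F(r)\le\eps$ for all $r<-z\sqrt{V_+}$. This is the lower bound on $L$. If $V_+=0$, the other claims follow from $F(0)\ge\frac12$. So assume $V_+>0$ and $r<0$.

Fix a small $\delta>0$. Each $P\notin\Pi_X$ has a neighborhood on which $f(\cdot,Q)\le-c$ for some $Q$. Each $P\in\Pi_X$ has a neighborhood on which $\sigma(\cdot,Q)>\sqrt{V_+}-\delta$ for some $Q\in\Pi_S$. Finitely many of these neighborhoods, say $N$, cover $\cP_X$. Averaging over the corresponding $Q$ gives $F(r)\ge N^{-1}\Phi(r/(\sqrt{V_+}-\delta))$. Hence $L(\eps)\le-(\sqrt{V_+}-\delta)\Qi(N\eps)$ for small $\eps$, which proves the limit as $\eps\to0$.

Finally, suppose that $\Pi_X=\{P^\star\}$, and let $Q^\star\in\Pi_S$ attain $V_+$. For a vector $e$, the game $Af(P,Q)-\langle e,P-P^\star\rangle$ has value $\max_P[A\min_Qf(P,Q)-\langle e,P-P^\star\rangle]$. This tends to $0$ as $A\to\infty$, uniformly for bounded $e$. Let $Q_e$ be optimal in this game, and put $Q_t=Q^\star+\frac At(Q_e-Q^\star)$. For large $A$, convexity gives $tf(P,Q_t)\le\langle e,P-P^\star\rangle+\delta$ for all $P$. Average over a centered Gaussian $e$ with covariance $R^2$ times the identity, truncated to an arbitrarily large ball. This gives
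\[
F(r+2\delta)\ge\inf_P\Phi\Big(r\Big/\sqrt{V(P,Q^\star)+R^2|P-P^\star|^2}\Big).
\]
The right side tends to $\Phi(r/\sqrt{V_+})$ as $R\to\infty$. Since $\delta$ is arbitrary, $L(\eps)\le-\sqrt{V_+}\,\Qi(\eps)$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{CNa} I.~Csisz\'ar and P.~Narayan, ``Arbitrarily varying channels with constrained inputs and states,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~1, pp.~27--34, 1988.
\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~2, pp.~181--193, 1988.
\bibitem{KK17} O.~Kosut and J.~Kliewer, ``Dispersion of the discrete arbitrarily-varying channel with limited shared randomness,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{KK} O.~Kosut and J.~Kliewer, ``Finite blocklength and dispersion bounds for the arbitrarily-varying channel,'' arXiv:1801.03594, 2018.
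\bibitem{VK} A.~S. Vora and A.~A. Kulkarni, ``Minimax theorems for finite blocklength lossy joint source-channel coding over an AVC,'' arXiv:1907.05324, 2019.
\bibitem{Pthesis} Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{AW} Y.~Altu\u{g} and A.~B. Wagner, ``The third-order term in the normal approximation for singular channels,'' arXiv:1309.5126, 2013.
\bibitem{Moulin} P.~Moulin, ``The log-volume of optimal constant-composition codes for memoryless channels, within $O(1)$ bits,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.
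\bibitem{SMG15} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Refinements of the third-order term in the fixed error asymptotics of constant-composition codes,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.
\bibitem{SMGmac} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Second-order rate region of constant-composition codes for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.
\bibitem{CF} L.~H.~Y. Chen and X.~Fang, ``On the error bound in a combinatorial central limit theorem,'' \emph{Bernoulli}, vol.~21, no.~1, pp.~335--359, 2015.
\bibitem{Pcomp} Y.~Polyanskiy, ``On dispersion of compound DMCs,'' in \emph{Proc. Allerton Conf.}, 2013.
\bibitem{SMG14} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Mismatched decoding: Error exponents, second-order rates and saddlepoint approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
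\bibitem{Wilkie} A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, pp.~1051--1094, 1996.
\bibitem{Lask} M.~C. Laskowski, ``Vapnik--Chervonenkis classes of definable sets,'' \emph{J. London Math. Soc.}, vol.~45, pp.~377--384, 1992.
\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis, ``On the uniform convergence of relative frequencies of events to their probabilities,'' \emph{Theory Probab. Appl.}, vol.~16, pp.~264--280, 1971.
\bibitem{MY} S.~Moran and A.~Yehudayoff, ``Sample compression schemes for VC classes,'' arXiv:1503.06960, 2015.
\bibitem{Ahl} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, pp.~159--175, 1978.
\end{thebibliography}

\end{document}
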